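\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\reg}{reg}
\newcommand{\wM}{\widetilde M}
\newcommand{\wE}{\widetilde E}
\newcommand{\wN}{\widetilde N}

\title[An elementary proof of the Murai--Terai theorem]{An elementary proof of the Murai--Terai theorem on $h$-vectors and Serre's conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murai and Terai proved that if a simplicial complex satisfies Serre's condition $(S_r)$, then $(h_0,\dots,h_r)$ is an $M$-vector, in particular nonnegative, and $\sum_{k\ge r}h_k\ge0$. We prove this directly from the definition, by induction on $r$. The face ring embeds in the direct sum of the polynomial rings of the facets, and the cokernel satisfies the same hypothesis with both $r$ and the dimension lowered by one. The only homological tool is the long exact cohomology sequence.
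\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field and let $\Delta$ be a simplicial complex of dimension $d-1\ge0$ with vertex set $[n]=\{1,\dots,n\}$. Its $h$-numbers are defined by
\[
\sum_{k\ge0}h_k(\Delta)t^k=\sum_{F\in\Delta}t^{|F|}(1-t)^{d-|F|}.
\]
The link of a face $F$ is $\lk_\Delta F=\{T\subseteq[n]\setminus F: F\cup T\in\Delta\}$. For $r\ge1$, the complex satisfies \emph{Serre's condition} $(S_r)$ if
\[
\widetilde H_i(\lk_\Delta F;K)=0\quad\text{for all $F\in\Delta$ and all $i<\min\{r-1,\dim\lk_\Delta F\}$}.
\]
It is \emph{Cohen--Macaulay} if it satisfies $(S_d)$. A sequence $(a_0,\dots,a_r)$ is an \emph{$M$-vector} if some set of monomials, closed under taking divisors, has exactly $a_k$ members of degree $k$ for $0\le k\le r$.

\begin{theorem}[Murai--Terai {\cite[Theorems 1.1 and 1.3]{MT}}]\label{main}
If $\Delta$ satisfies $(S_r)$, then
\begin{enumerate}
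\item[(i)] $h_k(\Delta)\ge0$ for $0\le k\le r$, and in fact $(h_0(\Delta),\dots,h_r(\Delta))$ is an $M$-vector;
\item[(ii)] $\sum_{k\ge r}h_k(\Delta)\ge0$.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
Let $S=K[x_1,\dots,x_n]$, and let $K[\Delta]$ be the face ring, the quotient of $S$ by the monomials whose support is not a face. The proof in \cite{MT} has two steps. The first is the bound
\begin{equation}\label{MT}
\reg\Ext_S^{n-i}(R,S(-n))\le i-r\qquad(0\le i<d)
\end{equation}
on Castelnuovo--Mumford regularity, for $R=K[\Delta]$ and $r\ge2$. It rests on local duality, Hochster's formula for local cohomology, and theorems of Musta\c{t}\u{a} and Yanagawa on $\Ext$ modules and their Betti numbers. The second step deduces (i) from \eqref{MT}, using the Aramova--Herzog theorem on Koszul homology and a spectral sequence estimate of Schenzel. Part (ii) then takes a further induction, based on an identity of Swartz.

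The simplest proof I know of is that of Dao, Ma and Varbaro \cite[Section 2]{DMV}. They shorten the second step, and obtain (ii) with it, by showing that \eqref{MT} passes to generic hyperplane sections. The bound \eqref{MT} is still needed as input, either from \cite{MT} or from their theorems on $F$-pure and Du Bois singularities.

The case $r=d$ is due to Reisner \cite{Re} and Stanley \cite{St}. For that case there are proofs without local cohomology, for example by Baggio \cite{Ba}, using spectral sequences, and by Adiprasito and Yashfe \cite{AY}, using a Koszul double complex.

\subsection*{What is new}
Sections \ref{diagrams}--\ref{proof} prove all of Theorem \ref{main} without passing through \eqref{MT}. They use one short exact sequence, its long exact cohomology sequence, and the Vandermonde determinant. There is no local cohomology, $\Ext$, Koszul homology, regularity, double complex or genericity argument. The theorems of Reisner and Stanley are not assumed. Part (ii) needs no separate argument, because it is the inequality in (i) for the cokernel in the exact sequence.

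Section \ref{complements} is not needed for Theorem \ref{main}. It gives short proofs of the other two theorems in the introduction of \cite{MT}. It also shows that for $r\ge2$ equality in (ii) forces $\Delta$ to be Cohen--Macaulay, which I have not seen stated elsewhere.

\subsection*{Sources of the ideas}
The diagrams used below are Yanagawa's squarefree modules \cite{Ya} in another notation. Murai and Novik \cite[Section 4]{MN} have noted that the method of \cite{MT} applies to such modules. Our exact sequence is the first step of an irreducible resolution in the sense of Miller \cite{Mi}. Its effect on $(S_r)$ is an elementary Alexander dual form of the criteria of Eagon--Reiner \cite{ER} and Terai--Yanagawa \cite[Corollary 3.7]{Ya}. Dividing by linear forms to obtain $h$-numbers is Stanley's idea \cite{St}. We use no result from these papers.

\section{Diagrams}\label{diagrams}

The cokernel in our exact sequence is not a face ring, so we allow a vector space on each face.

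Let $0\le d\le n$. A \emph{$d$-diagram} $M$ consists of finite-dimensional $K$-vector spaces $M(F)$ for $F\subseteq[n]$, with $M(F)=0$ when $|F|>d$, and linear maps
\[
M(F)\to M(G),\quad m\mapsto m|_G\qquad(F\subseteq G),
\]
such that $m|_F=m$ and $(m|_G)|_{G'}=m|_{G'}$. The number $d$ is part of the data. A morphism is a family of linear maps commuting with these maps. Direct sums, cokernels and exactness are taken separately at each $F$.

The basic example is $K_\Delta$. It is $K$ on the faces of $\Delta$ and $0$ elsewhere, with identity maps between faces. The following three definitions extend the usual ones for $\Delta$.

\subsection*{The $h$-numbers} Put
\[
h_M(t)=\sum_{k\ge0}h_k(M)t^k=\sum_{|F|\le d}\dim M(F)\,t^{|F|}(1-t)^{d-|F|}.
\]

\subsection*{The face module} Let
\[
\wM=\bigoplus_u M(\supp u)\,u,\qquad x_v\cdot(m\,u)=m|_{\supp(x_vu)}\;x_vu,
\]
where $u$ runs over the monomials of $S$ and $\supp u=\{v:x_v\text{ divides }u\}$. This is an $S$-module, graded by $\deg u$. For $M=K_\Delta$ it is $K[\Delta]$. Exact sequences of diagrams give exact sequences of face modules. The monomials with support $F$ have generating function $t^{|F|}/(1-t)^{|F|}$, so the Hilbert series is
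\begin{equation}\label{hilb}
\Hilb(\wM)=h_M(t)/(1-t)^d.
\end{equation}

\subsection*{Cohomology of links} For $F\subseteq[n]$, let $H^i_F(M)$ be the cohomology of the complex
\[
C^i_F(M)=\bigoplus_{T\subseteq[n]\setminus F,\ |T|=i}M(F\cup T)\qquad(i\ge0)
\]
with the simplicial coboundary
\[
(\delta c)_T=\sum_{p=0}^i(-1)^p\,c_{T\setminus\{v_p\}}|_{F\cup T}\qquad\text{for }T=\{v_0<\dots<v_i\}.
\]
For $r\ge0$, call the $d$-diagram $M$ \emph{$r$-exact} if
\[
H^i_F(M)=0\quad\text{whenever }0\le i<\min\{r,\,d-|F|\}.
\]
Every diagram is $0$-exact.

The complex $C_F(K_\Delta)$ is zero for $F\notin\Delta$. For $F\in\Delta$ it is the augmented cochain complex of the link, and $H^i_F(K_\Delta)=\widetilde H^{i-1}(\lk_\Delta F;K)$. If $\Delta$ is pure, meaning that all maximal faces have $d$ vertices, then $\dim\lk_\Delta F=d-|F|-1$. Over a field, homology and cohomology have the same dimension. Hence \emph{a pure complex $\Delta$ satisfies $(S_r)$ if and only if $K_\Delta$ is $r$-exact}.

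\section{Two lemmas}

For $M=K_\Delta$, the first lemma concerns the restriction map from $K[\Delta]$ to $\bigoplus_G K[x_v:v\in G]$, where $G$ runs over the facets.

\begin{lemma}\label{sequence}
Let $r,d\ge1$ and let $M$ be an $r$-exact $d$-diagram. There is an exact sequence
\[
0\to M\to E\to N\to0
\]
in which $E$ is a direct sum of diagrams of simplices with $d$ vertices, and $N$ is an $(r-1)$-exact $(d-1)$-diagram. Moreover,
\begin{equation}\label{tail}
h_k(N)=\sum_{i>k}h_i(M)\qquad(k\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Put $E(F)=\bigoplus_{G\supseteq F,\ |G|=d}M(G)$, with the coordinate projections as maps. Thus $E$ is the direct sum, over all $G$ with $|G|=d$, of $\dim M(G)$ copies of the diagram of the full simplex on $G$. Define a morphism $M\to E$ by $m\mapsto(m|_G)_G$.

For $|F|<d$, the condition $H^0_F(M)=0$ says that a nonzero $m\in M(F)$ has nonzero image in $M(F\cup\{v\})$ for some $v\notin F$. Repeating this, we reach a set $G$ with $|G|=d$ and $m|_G\ne0$. So $M(F)\to E(F)$ is injective. For $|F|\ge d$ it is bijective, so $N=E/M$ is a $(d-1)$-diagram.

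In a simplex, the link of a proper face is a simplex with at least one vertex, which has no reduced cohomology. Hence $H^i_F(E)=0$ for all $i$ when $|F|<d$. The long exact sequence of $0\to C_F(M)\to C_F(E)\to C_F(N)\to0$ gives
\begin{equation}\label{shift}
H^i_F(N)\cong H^{i+1}_F(M)\qquad(|F|<d,\ i\ge0).
\end{equation}
The right side vanishes for $i<\min\{r-1,\,d-1-|F|\}$, so $N$ is $(r-1)$-exact.

Finally, a simplex has $h$-polynomial $1$, so $h_M(t)+(1-t)h_N(t)=h_E(t)$ is constant. Thus $h_i(M)=h_{i-1}(N)-h_i(N)$ for $i\ge1$. Summing over $i>k$ gives \eqref{tail}.
\end{proof}

Extending the field does not affect $(S_r)$, so from now on we assume that $K$ is infinite. Choose distinct nonzero $a_1,\dots,a_n\in K$ and put
\[
\theta_j=\sum_{v=1}^n a_v^{\,j-1}x_v,\qquad J_j=(\theta_1,\dots,\theta_j)\subseteq S,\qquad J_0=0.
\]
By the Vandermonde determinant, for every $G\subseteq[n]$ the images of $\theta_1,\dots,\theta_{|G|}$ form a basis of the linear forms of $S/(x_v:v\notin G)$. So the module $\wE$ from Lemma \ref{sequence} is a direct sum of polynomial rings in the variables $\theta_1,\dots,\theta_d$. In particular,
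\begin{equation}\label{free}
\theta_j\text{ acts injectively on }\wE/J_{j-1}\wE\qquad(1\le j\le d).
\end{equation}

\begin{lemma}\label{regular}
Let $r\ge0$ and let $M$ be an $r$-exact $d$-diagram.
\begin{enumerate}
\item[(a)] If $1\le j\le d$ and $m\in\wM$ is homogeneous of degree less than $r$, then $\theta_jm\in J_{j-1}\wM$ implies $m\in J_{j-1}\wM$.
\item[(b)] $h_k(M)=\dim(\wM/J_d\wM)_k\ge0$ for $0\le k\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on $r$, for all $d$ at once. There is nothing to prove if $r=0$ or $d=0$. Otherwise Lemma \ref{sequence} gives $\wM\subseteq\wE$ with quotient $\wN$, and (a) holds for $N$ with parameters $r-1$ and $d-1$. We claim that
\begin{equation}\label{claim}
\wM\cap J_j\wE=J_j\wM\quad\text{in degrees less than $r$, for }0\le j\le d-1.
\end{equation}
Only the inclusion $\subseteq$ needs proof. We use induction on $j$, the case $j=0$ being trivial. Let $j\ge1$, and let $m\in\wM\cap J_j\wE$ be homogeneous of degree $k<r$. Write
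\[
m\equiv\theta_je\pmod{J_{j-1}\wE},\qquad e\in\wE_{k-1}.
\]
The image $\bar e\in\wN$ has degree less than $r-1$ and satisfies $\theta_j\bar e\in J_{j-1}\wN$. By (a) for $N$, we have $\bar e\in J_{j-1}\wN$. That is, $e\equiv m'\pmod{J_{j-1}\wE}$ for some $m'\in\wM_{k-1}$. Then $m-\theta_jm'$ lies in $\wM\cap J_{j-1}\wE$, hence in $J_{j-1}\wM$ by the case $j-1$. So $m\in J_j\wM$, which proves \eqref{claim}.

Now let $j$ and $m$ be as in (a), with $\theta_jm\in J_{j-1}\wM$. Then $m\in J_{j-1}\wE$ by \eqref{free}, and so $m\in J_{j-1}\wM$ by \eqref{claim}.

(b) Put $Q_j=\wM/J_j\wM$. By (a), the sequence
\[
0\to(Q_{j-1})_{k-1}\xrightarrow{\ \theta_j\ }(Q_{j-1})_k\to(Q_j)_k\to0
\]
is exact for $1\le j\le d$ and $k\le r$. Thus $\Hilb(Q_j)\equiv(1-t)\Hilb(Q_{j-1})$ modulo $t^{r+1}$. By \eqref{hilb}, $\Hilb(Q_d)\equiv h_M(t)$ modulo $t^{r+1}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

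The case $r=1$ is immediate: $h_0=1$, $h_1=n-d\ge0$, and $\sum_{k\ge0}h_k$ is the number of faces with $d$ vertices, which is at least $1$.

Let $r\ge2$. We recall the standard argument that $\Delta$ is pure. If it is not, choose a face $F$, maximal under inclusion, such that $L=\lk_\Delta F$ is not pure. Then $\dim L\ge1$, so $L$ is connected by $(S_r)$. By maximality of $F$, all maximal faces of $L$ through a given vertex $v$ have the same size $s(v)$. Adjacent vertices lie in a common maximal face, so $s$ is constant. Hence $L$ is pure, a contradiction.

Therefore $M=K_\Delta$ is $r$-exact, and Lemma \ref{regular}(b) gives
\[
h_k(\Delta)=\dim\bigl(K[\Delta]/J_dK[\Delta]\bigr)_k\ge0\qquad(0\le k\le r).
\]
The ring on the right is $S/I$ for a homogeneous ideal $I$. As Macaulay observed, the monomials that are not lexicographic leading monomials of elements of $I$ form a basis of $S/I$, and this set is closed under taking divisors. This proves (i).

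Let $N$ be the cokernel in Lemma \ref{sequence}. It is $(r-1)$-exact, so \eqref{tail} and Lemma \ref{regular}(b) give
\[
\sum_{k\ge r}h_k(\Delta)=h_{r-1}(N)\ge0.
\]
This proves (ii). \qed

\section{The other theorems of Murai and Terai}\label{complements}

\subsection{The cases of equality}
Since $(S_r)$ implies $(S_s)$ for $1\le s\le r$, the first case of the next theorem is \cite[Theorem 1.2]{MT}. The second case is the addition mentioned in the introduction.

\begin{theorem}
Let $\Delta$ satisfy $(S_r)$. Suppose that $h_r(\Delta)=0$, or that $r\ge2$ and $\sum_{k\ge r}h_k(\Delta)=0$. Then $\Delta$ is Cohen--Macaulay and $h_k(\Delta)=0$ for all $k\ge r$.
\end{theorem}

\begin{proof}
If $r=1$, then $n=d$ and $\Delta$ is a simplex. Otherwise $\Delta$ is pure, and it suffices to prove the following statement, which we do by induction on $r\ge0$.

\smallskip
\emph{Let $M$ be an $r$-exact $d$-diagram with $\wM$ generated in degree $0$. Suppose that $h_r(M)=0$, or that $r\ge1$ and $\sum_{k\ge r}h_k(M)=0$. Then $M$ is $d$-exact and $h_k(M)=0$ for $k\ge r$.}
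\smallskip

If $r=0$, then $\dim\wM_0=h_0(M)=0$, so $M=0$. If $r\ge1$ and $d=0$, the conclusion is trivial. Let $r,d\ge1$ and take $N$ from Lemma \ref{sequence}. The module $\wN$ is generated in degree $0$, being a quotient of $\wE$.

We claim that $h_{r-1}(N)=0$. In the second case this is \eqref{tail}. In the first case, $\wM/J_d\wM$ vanishes in degree $r$ by Lemma \ref{regular}(b), and hence in all higher degrees. Its Hilbert series is therefore $\sum_{k<r}h_k(M)t^k$. Lifts of a homogeneous basis of this quotient generate $\wM$ over $K[\theta_1,\dots,\theta_d]$, by induction on the degree. Hence
\[
\frac{h_M(t)}{(1-t)^d}\le\frac{\sum_{k<r}h_k(M)t^k}{(1-t)^d}\qquad(0<t<1).
\]
Clearing denominators and letting $t\to1$ gives $h_{r-1}(N)=\sum_{k\ge r}h_k(M)\le0$. Lemma \ref{regular}(b) gives the opposite inequality, which proves the claim.

By induction, $N$ is $(d-1)$-exact and $h_k(N)=0$ for $k\ge r-1$. Since $M$ is $1$-exact, \eqref{shift} shows that it is $d$-exact. Also $h_k(M)=h_{k-1}(N)-h_k(N)=0$ for $k\ge r$.
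\end{proof}

\subsection{Arbitrary homogeneous ideals}
We did not need \cite[Theorem 1.4]{MT}, which is the second step of the original proof. For completeness we give a short independent proof. It applies to every linear system of parameters, whereas \cite{MT} asserts the conclusion for some system. Since the statement involves $\Ext$ and regularity, we now use textbook commutative algebra.

\begin{theorem}
Let $r\ge1$, let $I\subset S$ be a homogeneous ideal, and suppose that $R=S/I$ has Krull dimension $d$ and satisfies \eqref{MT}. Write $\Hilb(R)=\sum_kh_k(R)t^k/(1-t)^d$. Then for every linear system of parameters $\Theta$ of $R$,
\[
h_k(R)=\dim(R/\Theta R)_k\qquad(0\le k\le r).
\]
\end{theorem}

\begin{proof}
The ring $R$ is a finite module over the polynomial ring $A=K[\Theta]$. The local cohomology $H^i_{\mathfrak m}(L)$ of a finite graded $R$-module $L$ is the same over $A$ as over $S$. So is its regularity, which equals $\max\{i+j:H^i_{\mathfrak m}(L)_j\ne0\}$ \cite[Section 4.3]{BH}. By graded local duality \cite[Section 3.6]{BH}, both $\Ext_S^{n-i}(R,S(-n))$ and $\Ext_A^{d-i}(R,A(-d))$ are the graded $K$-dual of $H^i_{\mathfrak m}(R)$. Thus \eqref{MT} says that
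\[
\reg\Ext_A^j(R,A)\le-r-j\qquad(1\le j\le d),
\]
with the convention $\reg0=-\infty$.

Let $P_\bullet$ be the minimal graded free resolution of $R$ over $A$; then $P_j=0$ for $j>d$. For $j\ge1$, let $B^j$ and $D^j$ be the image and cokernel of the dual map $P_{j-1}^*\to P_j^*$. By minimality, $P_j^*\to D^j$ is a minimal free cover. So $B^j$ is the first syzygy of $D^j$, and $\reg B^j\le\reg D^j+1$. The exact sequence
\[
0\to\Ext_A^j(R,A)\to D^j\to B^{j+1}\to0
\]
gives $\reg D^j\le\max\{-r-j,\ \reg D^{j+1}+1\}$. Descending from $D^{d+1}=0$, we obtain $\reg D^j\le-r-j$ for all $j\ge1$.

In particular $D^1$, and hence $P_1^*$, is generated in degrees at most $-r-1$. So $P_1$ vanishes in degrees at most $r$, and $P_0\to R$ is bijective in those degrees. Since $P_0\cong A\otimes_KR/\Theta R$, we get $(1-t)^d\Hilb(R)\equiv\Hilb(R/\Theta R)$ modulo $t^{r+1}$.
\end{proof}

\end{document}
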